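\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Zarankiewicz's Problem for Non-Piercing Regions\\ via Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zarankiewicz's problem asks how many edges a bipartite graph can have without containing $K_{t,t}$. For the intersection graph of two families of $n$ pseudo-discs, Keller and Smorodinsky proved a bound of $O(t^6n)$, and for the wider class of non-piercing regions, a bound of $O(t^8n)$. Hunter, Milojevi\'c, Sudakov and Tomon obtained the optimal order $O(tn)$ for $y$-monotone pseudo-discs.

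In this paper we prove a bound of $12(t-1)n$ for any two families of non-piercing regions, which is within a factor of $3$ of the truth. More generally, for families of sizes $m\ge400(s-1)$ and $n\ge400(t-1)$, we show that the maximum number of edges in the absence of $K_{s,t}$ is
\[
(t-1)m+(s-1)n+\Theta\big(\min\{\sqrt{stmn},\,stm,\,stn\}\big),
\]
with absolute constants in the last term. The proof replaces each family by pairwise disjoint arcs, and then counts along the bisectors of a Voronoi diagram in a planar graph.
\end{abstract}

\section{Introduction}

\noindent\textbf{Zarankiewicz's problem.}
A bipartite graph with sides $A,B$ is \emph{$K_{s,t}$-free} if no $s$ vertices of $A$ have $t$ common neighbors in $B$. By the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}, a $K_{t,t}$-free graph with $n$ vertices on each side has $O_t(n^{2-1/t})$ edges. Much smaller bounds hold for many graphs defined by geometric objects; see the survey~\cite{Smo}.

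\medskip\noindent\textbf{Pseudo-discs and non-piercing regions.}
The \emph{bipartite intersection graph} $G_{A,B}$ of two families $A,B$ of planar sets joins $a\in A$ to $b\in B$ when $a\cap b\ne\emptyset$. A \emph{region} is a compact connected set bounded by finitely many disjoint Jordan curves. Regions bounded by one curve each are \emph{pseudo-discs} if any two boundaries have at most two common points.

\begin{definition}
A finite family of regions is \emph{non-piercing} if $a\setminus a'$ is connected for any two members $a,a'$, neither of which contains the other.
\end{definition}

The usual definition imposes this on nested pairs too. Exempting them ensures that every family of pseudo-discs is non-piercing, even in the presence of tangencies. As is customary, boundaries of regions in the same family are assumed to have finitely many common points. Nothing is assumed about the way members of $A$ meet members of $B$. Points are treated as tiny disjoint discs.

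\medskip\noindent\textbf{Previous bounds.}
Let $|A|=|B|=n$ and let $G_{A,B}$ be $K_{t,t}$-free. Chan and Har-Peled~\cite{CH} proved the bound $O(tn\log\log n+nt\log t)$ for points and $y$-monotone pseudo-discs. Using $\epsilon$-$t$-nets, Keller and Smorodinsky~\cite{KS} obtained $O(t^6n)$ for two families of pseudo-discs and $O(t^8n)$ for two non-piercing families, and asked whether the dependence on $t$ can be made linear.

Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} proved the bound $O(tn)$, with an unspecified constant, in two special cases: two families of $y$-monotone pseudo-discs, and two families of pairwise disjoint curves. For horizontal and vertical segments, Chalermsook, Orgo and Zarsav~\cite{COZ} gave the explicit bound $54(t-1)n$. In Tomon's recent overview~\cite[Figure~1]{Tom}, general pseudo-discs are not among the classes marked as having a linear bound.

\subsection{Our results}

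Throughout the paper, $s,t\ge2$, and we write $\sigma=s-1$ and $\tau=t-1$.

\medskip\noindent\textbf{A linear bound for non-piercing regions.}
Our main result removes the monotonicity assumption, covers all non-piercing families, and has a small constant.

\begin{theorem}\label{thm:main}
Let $A,B$ be non-piercing families with $|A|=m$ and $|B|=n$. If $G_{A,B}$ is $K_{s,t}$-free, then
\[
|E(G_{A,B})|\le\big(\sqrt{\sigma n}+\sqrt{6\tau m}\,\big)^2 .
\]
In particular, if $s=t$ and $m=n$, then $|E(G_{A,B})|\le(7+2\sqrt6)(t-1)n<12(t-1)n$.
\end{theorem}

This also improves the constant $54$ of~\cite{COZ} in the special case of horizontal and vertical segments.

\medskip\noindent\textbf{A sharp estimate in all four parameters.}
Let $z(m,n;s,t)$ be the maximum number of edges in the setting of Theorem~\ref{thm:main}. We determine its main term exactly, and its second term up to an absolute constant.

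\begin{theorem}\label{thm:range}
Put $\Delta=\min\{\sqrt{\sigma\tau mn},\,\sigma\tau m,\,\sigma\tau n\}$. If $m\ge400\sigma$ and $n\ge400\tau$, then
\[
\tau m+\sigma n+\tfrac14\Delta\ \le\ z(m,n;s,t)\ \le\ \tau m+\sigma n+10\Delta .
\]
The upper bound holds for all $m,n$. The lower bound is attained by points and pseudo-discs.
\end{theorem}

Thus, in this range, $z(m,n;s,t)=(1+o(1))(\tau m+\sigma n)$ whenever the ratio $\tau m/(\sigma n)$ tends to $0$ or to infinity.

\medskip\noindent\textbf{The constant in the balanced case.}
Put $c_t=\limsup_{n\to\infty}z(n,n;t,t)/((t-1)n)$. One has $c_2=4$, and blowing up an extremal example gives $c_t\ge4$. It is natural to guess that $c_t=4$ for all $t$. We show that this is false, already for points and translates of a triangle.

\begin{theorem}\label{thm:const}
We have $c_2=4$, and $4\le c_t\le7+2\sqrt6$ for all $t$. There is $\gamma>0$ such that $c_t\ge4+\gamma$ for all sufficiently large $t$.
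\end{theorem}

We do not determine $c_t$ for $t\ge3$; this problem is left open.

\medskip\noindent\textbf{From regions to disjoint arcs.}
The first step of the proof is a representation theorem, which may be useful elsewhere.

\begin{theorem}\label{thm:arcs}
The bipartite intersection graph of two non-piercing families is also the bipartite intersection graph of two families of pairwise disjoint simple polygonal arcs, with finitely many intersection points in total.
\end{theorem}

Combined with the result of~\cite{HMST} on disjoint curves, this already yields $O(tn)$. To obtain the bounds stated above we use a different argument. We regard the arcs of $A$ as sites in a planar metric in which the arcs of $B$ are very short. Every $b\in B$ then crosses the bisector of every two of its neighbors. If many members of $B$ cross one bisector, then $K_{s,t}$-freeness forces the set of nearby sites to change often along it, and Euler's formula limits the total number of such changes.

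\subsection{Related techniques}

The local operation behind Theorem~\ref{thm:arcs} is the bypassing used to construct planar supports by Raman and Ray~\cite{RR} and by Raman and Singh~\cite{RS}. Lemma~\ref{lem:polygon} appears in~\cite{RS} (see also~\cite{AKP}), and the upper bound $c_2\le4$ already follows from~\cite{RR}. Lemma~\ref{lem:levels} is an analogue of known counts for higher-order Voronoi diagrams and Delaunay graphs~\cite{Lee,Boh,Abe}, and its proof uses the sampling method of Clarkson and Shor~\cite{CS}. Counting runs of consecutive neighbors along a member of $B$ is in the spirit of the canonical tuples of~\cite{KS}. We prove all these lemmas here, in the form in which they are needed.

\subsection{Organization of the paper}

In Section~\ref{sec:arcs} we prove Theorem~\ref{thm:arcs}. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:main} and all the other upper bounds. The lower bounds are given in Section~\ref{sec:lower}, except for the last assertion of Theorem~\ref{thm:const}, which is proved in Appendix~\ref{app}.

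\section{From Non-Piercing Regions to Disjoint Arcs}\label{sec:arcs}

\subsection{Triangulating a polygon}

Two sets $F,F'$ of vertices of a convex polygon \emph{alternate} if some four vertices, taken in cyclic order, lie in $F\setminus F'$, $F'\setminus F$, $F\setminus F'$, $F'\setminus F$.

\begin{lemma}\label{lem:polygon}
Let $\F$ be a family of sets of vertices of a convex polygon, no two of which alternate. Then the polygon has a triangulation in which every nonempty $F\in\F$ induces a connected subgraph.
\end{lemma}

\begin{proof}
We use induction on the number $r$ of vertices; the case $r=3$ is clear. Call a diagonal $xy$ \emph{free} if every $F\in\F$ that has vertices strictly on both sides of it contains $x$ or $y$. Given a free diagonal, we apply the induction hypothesis to the restrictions of $\F$ to the two smaller polygons, and the union of the two triangulations is as required.

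To find a free diagonal when $r\ge4$, delete a vertex $p$ and triangulate the rest by induction. This triangulation has a vertex $x$ of degree $2$ which is not a neighbor of $p$ on the original polygon. (This is clear for $r=4$, and for $r\ge5$ there are two non-adjacent vertices of degree $2$.) Let $x^-,x^+$ be the neighbors of $x$. If $x^-x^+$ is not free, then some $F\in\F$ contains $x$ and another vertex, but neither $x^-$ nor $x^+$. As $F\setminus\{p\}$ is connected, $F=\{x,p\}$. No member of $\F$ alternates with $\{x,p\}$, so the diagonal $xp$ is free.
\end{proof}

\subsection{Disjoint cores}

Let $\Gamma$ be a plane graph. A finite family $\F$ of nonempty connected vertex sets, with repetitions allowed, is \emph{non-piercing} if $a\setminus a'$ is connected whenever $a,a'\in\F$ are not nested. A \emph{thickening} of $\Gamma$ replaces the vertices $v$ by disjoint closed topological discs $D_v$, and the edges by disjoint bands joining these discs. Let $U(a)$ be the interior of the union of the discs and bands of the subgraph induced by $a$.

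We use the standard fact that any finite sequence of distinct interior points of a disc can be mapped to any other such sequence of the same length by a homeomorphism fixing the boundary.

\begin{lemma}\label{lem:cores}
For a non-piercing family $\F$ in a thickened plane graph, there are pairwise disjoint connected open sets $a^\circ\subset U(a)$, $a\in\F$, such that $a^\circ$ meets the interior of $D_v$ for every $v\in a$.
\end{lemma}

\begin{proof}
Put $L(v)=\{a\in\F:v\in a\}$. We use induction on $k=\max_v|L(v)|$, and for fixed $k$, on the number of vertices attaining the maximum. If $k\le1$, take $a^\circ=U(a)$. Otherwise, fix $v$ with $|L(v)|=k$.

\medskip\noindent\textbf{Case 1: some neighbor $u$ of $v$ has $L(u)=L(v)$.}
Contract $uv$ and discard duplicate edges. The family remains non-piercing. The union $D$ of $D_u$, $D_v$ and the band of $uv$ serves as the disc of the new vertex. By induction we obtain sets $a^\circ$, and those which meet $D$ are exactly the ones with $a\in L(v)$. Choose two points of each of them in the interior of $D$. A homeomorphism of $D$ fixing its boundary moves one point of each pair into the interior of $D_u$ and the other into the interior of $D_v$, as required.

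\medskip\noindent\textbf{Case 2: there is no such neighbor.}
Let $u_1,\dots,u_r$ be the neighbors of $v$ in cyclic order. Replace $v$ by a polygon $w_1\dots w_r$ drawn inside $D_v$, join $w_i$ to $u_i$ through the band of $vu_i$, and put $L(w_i)=L(u_i)\cap L(v)$. If $r<3$, add vertices with $L=\emptyset$ to the polygon. By the maximality of $k$, we have $|L(w_i)|<k$.

No two members $a,a'$ of $L(v)$ alternate on this polygon. Otherwise they are not nested, and so two of the four corresponding vertices $u_i$ are joined by a path in $a\setminus a'$, and the other two by a path in $a'\setminus a$. These paths are disjoint and avoid $v$, which contradicts planarity. Hence we may triangulate the polygon using Lemma~\ref{lem:polygon}. Finally, for each member $a=\{v\}$ of $\F$, add inside $D_v$ an isolated vertex that belongs only to $a$.

Every $a\in L(v)$ now has a nonempty connected set of vertices in $D_v$, adjacent to each $u_i\in a$. Thus all members remain connected. Members that were equal to $\{v\}$ are now disjoint from all the others. Among the remaining members, nested pairs stay nested. For a non-nested pair, the set $a\setminus a'$ changes as follows.
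\begin{itemize}
\item If $a\notin L(v)$, it is unchanged.
\item If $a,a'\in L(v)$, it gains the vertices $w_i$ with $u_i\in a\setminus a'$, each attached to its $u_i$.
\item If $a\in L(v)$ and $a'\notin L(v)$, its vertex $v$ is replaced by a connected set which is adjacent to every $u_i\in a\setminus a'$.
\end{itemize}
So the new family is non-piercing, and fewer vertices lie in $k$ members. Thicken the new graph inside the old thickening, with the new discs inside $D_v$ and the other discs unchanged. No set $U(a)$ grows, and the induction hypothesis gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
For each intersecting pair $a\in A$, $b\in B$, choose $p_{ab}\in a\cap b$, and let $P$ be the set of chosen points. Take $\eta>0$ so small that the closed $\eta$-discs about the points of $P$ are disjoint, and disjoint members of $A\cup B$ are at distance more than $4\eta$.

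The boundaries of the members of $A$ form a finite topological plane graph. Hence a large disc has a topological triangulation in which every $a\in A$ is a subcomplex and the points of $P$ are vertices. Let $\Gamma$ be the graph of its barycentric subdivision. A union of open faces is connected exactly when its barycenters induce a connected subgraph of $\Gamma$. Therefore $A$ defines a non-piercing family in $\Gamma$. Apply Lemma~\ref{lem:cores} to a thin thickening. We obtain disjoint connected open sets $a^\circ$ such that $a^\circ$ lies within distance $\eta$ of $a$ and meets the open $\eta$-disc about each point of $P\cap a$. Do the same, separately, for $B$.

Next, move the sets $b^\circ$ by a homeomorphism supported in these discs, so that for every intersecting pair, some point of $b^\circ$ near $p_{ab}$ is mapped into $a^\circ$. The moved sets are still pairwise disjoint, and each lies within distance $3\eta$ of its region. So now $a^\circ$ meets $b^\circ$ if and only if $a$ meets $b$. Choose a point in each nonempty intersection $a^\circ\cap b^\circ$, and in each of the open sets draw a simple polygonal arc through all its chosen points. This can be done so that no segment used for $A$ is parallel to a segment used for $B$.
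\end{proof}

\section{$K_{s,t}$-free Bipartite Intersection Graphs of Disjoint Arcs}\label{sec:upper}

All our upper bounds follow from a single inequality.

\begin{theorem}\label{thm:q}
In the setting of Theorem~\ref{thm:main}, for every integer $q\ge1$,
\[
|E(G_{A,B})|\le(\sigma+q-1)\,n+\Big(6+\frac{6\sigma-9}{q}\Big)\tau m .
\]
\end{theorem}

By Theorem~\ref{thm:arcs}, we may assume that $A$ and $B$ are families of disjoint arcs. We call the members of $A$ \emph{sites}, and write $N(b)\subset A$ for the neighborhood of $b\in B$.

\subsection{A Voronoi diagram}

Extend the plane graph formed by all the arcs to a simplicial triangulation $T$ of the sphere. Its \emph{faces} are its vertices, edges and triangles. Give the edges lying on arcs of $B$ a common positive length, so small that their total length is less than $1$. Give all other edges length $1$.

At each vertex $v$, order the sites by their shortest-path distance from $v$, breaking ties by one fixed order of $A$. We say that a site \emph{precedes} the later ones at $v$. For a nonempty $Q\subset A$ and a face $f$, put
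\[
C(Q,f)=\{x\in A:\text{ at some vertex of $f$, the site $x$ precedes all members of $Q$}\}.
\]
For $a\in A$, $R\subset A\setminus\{a\}$ and $i\ge0$, define a subcomplex of $T$ by
\[
K_i^R(a)=\{f:|C(a,f)\cap R|\le i\}.
\]
We omit the superscript when $R=A\setminus\{a\}$.

\begin{lemma}\label{lem:conn}
Each complex $K_i^R(a)$ is nonempty and connected.
\end{lemma}

\begin{proof}
It contains the arc $a$. If $v$ is a vertex outside $a$, and $w$ follows $v$ on a shortest path to $a$, then every site preceding $a$ at $w$ also precedes $a$ at $v$. Thus $C(a,vw)=C(a,v)$. So if $v$ lies in the complex, then so does the entire path.
\end{proof}

\noindent\textbf{The walk of a pair.}
Let $\pi=\{a,a'\}$ be a pair of sites. Its \emph{bisector} consists of the edges whose endpoints order $a,a'$ differently. By Lemma~\ref{lem:conn}, the vertices at which $a$ precedes $a'$ form a nonempty connected set, and so do the remaining vertices. Hence the bisector is dual to a simple cycle, which we traverse once.

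Suppose that we enter a triangle $f$ through the edge $e$ and leave it through $e'$. Let $w$ be the vertex of $f$ opposite to $e$, and $w'$ the vertex opposite to $e'$. Starting from the set $C(\pi,e)$, we insert the sites of $C(\pi,f)\setminus C(\pi,e)$ one at a time, in their order at $w$. Then we delete the sites of $C(\pi,f)\setminus C(\pi,e')$ one at a time, in the reverse of their order at $w'$. Doing this in every triangle produces a cyclic sequence of subsets of $A\setminus\pi$, the \emph{walk} of $\pi$. Each of its \emph{steps} inserts or deletes one site.

Call $\pi$ \emph{$j$-low} if all sets in its walk have size at most $j$. For $j\ge0$, put $d_j(\pi)=1$ if $\pi$ is $j$-low, and otherwise let $d_j(\pi)$ be the number of steps from size $j+1$ to size $j$. Put also $d_{-1}(\pi)=0$. Note that $d_j(\pi)\ge1$ whenever the walk contains a set of size at most $j$.

\begin{lemma}\label{lem:levels}
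For every $j\ge-1$, we have $\sum_\pi d_j(\pi)\le3(j+1)m$.
\end{lemma}

We postpone the proof to Section~\ref{sec:levels}.

\subsection{Proof of the upper bounds}

\begin{lemma}\label{lem:marks}
Each $b\in B$ can mark one position in the walk of each pair $\pi\subset N(b)$, in such a way that the marked sets are contained in $N(b)$, and for every $\ell\ge0$, exactly $\max\{0,|N(b)|-1-\ell\}$ of them have size $\ell$.
\end{lemma}

\begin{proof}
List the occurrences of sites along $b$, from one end to the other. Write $\pi=\{a,a'\}$, where $a$ occurs first. Let $p'$ be the first occurrence of $a'$, let $p$ be the last occurrence of $a$ before $p'$, and let $I$ be the set of sites occurring strictly between $p$ and $p'$. If $a'$ is the $i$-th site to appear, then as $a$ ranges over the $i-1$ earlier sites, $|I|$ takes each of the values $0,\dots,i-2$ once. It therefore suffices to find an edge $e$ of the bisector with $C(\pi,e)=I$, and to mark the corresponding position.

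A path of length less than $1$ that starts on $b$ stays on $b$. So from a vertex of $b$, the sites of $N(b)$ are closer than all others, and their distances are measured along $b$. From a vertex between $p$ and $p'$, the nearest occurrence of a member of $\pi$ is $p$ or $p'$, and all sites outside $I\cup\pi$ are strictly farther away.

Let $e=uv$ be an edge between $p$ and $p'$, with $u$ before $v$, such that $a$ precedes $a'$ at $u$ and $a'$ precedes $a$ at $v$. By the above, $C(\pi,e)\subset I$. The midpoint of the subarc from $p$ to $p'$ lies on $e$. Hence a site occurring in $(p,u]$ precedes both members of $\pi$ at $u$, and a site occurring in $[v,p')$ precedes both at $v$. Thus $C(\pi,e)=I$.
\end{proof}

Fix $q\ge1$, and put
\[
\ell_0=s-3,\qquad J=\{\ell_0,\dots,\ell_0+2q-1\},\qquad
\varphi(\ell)=\max\big\{0,\min\{\ell-\ell_0,\ \ell_0+2q-\ell\}\big\}.
\]
The next lemma is the only place where $K_{s,t}$-freeness is used.

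\begin{lemma}\label{lem:walk}
If the marks on the walk of $\pi$ have sizes $\ell_1,\dots,\ell_M$, then
\[
\sum_{i=1}^M\varphi(\ell_i)\le\tau\sum_{j\in J}d_j(\pi).
\]
\end{lemma}

\begin{proof}
Since $d_j(\pi)\ge1$ for all $j\ge\ell_i$, we have $\varphi(\ell_i)\le\sum_{j\in J}d_j(\pi)$ for each $i$. This settles the case $M\le\tau$.

Assume that $M\ge t$, and number the marks in cyclic order, modulo $M$. Call a step \emph{relevant} if it is between sizes $j$ and $j+1$ for some $j\in J$. As the walk is closed, it has at most $2\sum_{j\in J}d_j(\pi)$ relevant steps.

Consider the segment of the walk from mark $i$ to mark $i+\tau$. Its $t$ marks were made by distinct members of $B$. These members meet both sites of $\pi$, as well as every site that lies in all the sets of the segment. Hence at most $s-3=\ell_0$ sites lie in all these sets. (For $s=2$, this means that $M\ge t$ is impossible.) It follows that the segment contains at least $\ell_i-\ell_0$ deletions and at least $\ell_{i+\tau}-\ell_0$ insertions.

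We claim that the segment contains at least $\varphi(\ell_i)+\varphi(\ell_{i+\tau})$ relevant steps. If all its sizes lie in $[\ell_0,\ell_0+2q]$, then all its steps are relevant, and the claim follows from the previous paragraph. Otherwise, fix a position whose size is outside this interval. At least $\varphi(\ell_i)$ relevant steps are needed to reach it, and at least $\varphi(\ell_{i+\tau})$ are needed afterwards.

Every step lies in exactly $\tau$ of the $M$ segments. Summing over $i$ gives $2\sum_i\varphi(\ell_i)\le2\tau\sum_{j\in J}d_j(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
We count the sum of $\varphi$ over all marks in two ways. The function $\varphi$ vanishes on negative integers, has sum $q^2$, and is symmetric about $\ell_0+q$. By Lemma~\ref{lem:marks}, the marks of $b$ contribute at least
\[
\sum_\ell\varphi(\ell)\,(|N(b)|-1-\ell)=q^2\big(|N(b)|-(\sigma+q-1)\big).
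\]
On the other hand, by Lemmas~\ref{lem:walk} and~\ref{lem:levels}, the total is at most
\[
\tau\sum_{j\in J}3(j+1)m=3\tau m\,q\,(2\sigma+2q-3).
\]
Summing the first estimate over $b$ and dividing by $q^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bounds in Theorems~\ref{thm:range} and~\ref{thm:const}]
Take $q=\lceil\sqrt{6\sigma\tau m/n}\,\rceil$ in Theorem~\ref{thm:q}. Both $(q-1)n$ and $6\sigma\tau m/q$ are at most $\sqrt{6\sigma\tau mn}$, so
\[
|E(G_{A,B})|\le\sigma n+6\tau m+2\sqrt{6\sigma\tau mn}.
\]
This is Theorem~\ref{thm:main}. If $\tau m\le\sigma n$, then $\tau m\le\sqrt{\sigma\tau mn}$, and the right-hand side is at most $\tau m+\sigma n+(5+2\sqrt6)\sqrt{\sigma\tau mn}$, where $5+2\sqrt6<10$. If $\tau m>\sigma n$, interchange $A$ and $B$.

Taking $q=1$ gives $|E(G_{A,B})|\le\sigma n+(6\sigma-3)\tau m$, and the symmetric bound holds as well. This yields the other two terms of $\Delta$, and also $c_2\le4$.
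\end{proof}

\subsection{Proof of Lemma~\ref{lem:levels}}\label{sec:levels}

The case $j=-1$ is trivial. If $j\ge m$, then every pair is $j$-low, and the sum equals $\binom m2$. So let $0\le j<m$.

A \emph{node} is a pair $(Q,f)$, where $Q$ is a triple of sites and $f$ is a triangle, such that each member of $Q$ precedes the other two at one vertex of $f$. Let $v_j$ be the number of nodes with $|C(Q,f)|=j$, and let $z_j$ be the number of $j$-low pairs.

Suppose that the walk of $\pi$ inserts a site $x$ in the triangle $f$, entered through $e$. Then $x$ precedes both members of $\pi$ at the vertex $w$ opposite to $e$, and at neither endpoint of $e$. So $(\pi\cup\{x\},f)$ is a node. Its set $C(\pi\cup\{x\},f)$ consists of $C(\pi,e)$ and the sites preceding $x$ at $w$, and this is exactly the set of the walk just before the insertion. Symmetrically, a deletion determines a node whose set is the one just after the deletion. No site is both inserted and deleted in $f$, since $C(\pi,f)=C(\pi,e)\cup C(\pi,e')$. Thus a node accounts for at most one step in each of three walks. Half of the steps between sizes $j$ and $j+1$ are deletions, so
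\begin{equation}\label{eq:d}
\sum_\pi d_j(\pi)\le\tfrac32v_j+z_j .
\end{equation}

Fix a vertex $o$ of $T$. A \emph{hole} of a subcomplex is a component of its complement in the sphere which does not contain $o$. Let $h_i(a)$ be the number of holes of $K_i(a)$, and put $H=\sum_{a\in A}\sum_{i=0}^jh_i(a)$. The lemma follows from~\eqref{eq:d} and the two claims below. In both, we use that the complement of a nonempty connected subcomplex $K$ has $2-\chi(K)$ components, where $\chi$ is the Euler characteristic.

\begin{claim}
$v_j\le2(j+1)m-2H$.
\end{claim}

\begin{proof}
For nonempty $R\subset A$, color each vertex by the first member of $R$ in its order. Let $e_2$ be the number of two-colored edges, and $f_2,f_3$ the numbers of triangles with two and three colors. Then $2e_2=2f_2+3f_3$, so by Euler's formula,
\[
\sum_{f\text{ monochromatic}}(-1)^{\dim f}=2+e_2-f_2-f_3=2+\tfrac12f_3 .
\]
Now put each site in $R$ independently with probability $1-y$. A face $f$ is monochromatic of color $a$ with probability $(1-y)y^{|C(a,f)|}$. A triangle $f$ has the three colors $Q$ exactly when $(Q,f)$ is a node, $Q\subset R$, and $R\cap C(Q,f)=\emptyset$. Taking expectations,
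\[
(1-y)\sum_a\sum_f(-1)^{\dim f}y^{|C(a,f)|}=2(1-y^m)+\tfrac12(1-y)^3\sum_iv_iy^i .
\]
The left-hand side equals $(1-y)^2\sum_{i\ge0}X_iy^i$, where $X_i=\sum_a\chi(K_i(a))$. Dividing by $(1-y)^3$ and comparing the coefficients of $y^j$, we get
\[
v_j=2\sum_{i=0}^jX_i-4\binom{j+2}2 .
\]
For $i<m$, the vertex $o$ lies in $K_i(a)$ for exactly $i+1$ sites $a$. Hence, by Lemma~\ref{lem:conn}, $X_i=m+i+1-\sum_ah_i(a)$. Substituting gives $v_j=2(j+1)m-2\binom{j+2}2-2H$.
\end{proof}

\begin{claim}
$z_j\le H$.
\end{claim}

\begin{proof}
Fix a site $a$. Let $Z$ be the set of sites $x$ such that $\{a,x\}$ is $j$-low and $a$ precedes $x$ at $o$. It suffices to show that $|Z|\le\sum_{i\le j}h_i(a)$.

For any $R\subset A\setminus\{a\}$, we have
\[
\sum_{i\ge0}\big(2-\chi(K_i^R(a))\big)=\sum_f(-1)^{\dim f}|C(a,f)\cap R|=\sum_{x\in R}\big(2-\chi(K_0^{\{x\}}(a))\big)=|R| .
\]
The last equality holds since the vertices at which $x$ precedes $a$ form a nonempty connected set. Among the components counted on the left, exactly $|C(a,o)\cap R|$ contain $o$. Thus the total number of holes of the complexes $K_i^R(a)$, $i\ge0$, is the number of sites in $R$ that come after $a$ at $o$.

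From now on, let $R=A\setminus(Z\cup\{a\})$. The complexes $K_i^R(a)$ have in total $|Z|$ fewer holes than the complexes $K_i(a)$. So it is enough to map the holes of the complexes $K_i(a)$ with $i>j$ injectively to holes of the complexes $K_{i'}^R(a)$.

Let $f'$ be a face obtained from a face $f$ by adding one vertex $w$, and put $Z'=Z\cap(C(a,f')\setminus C(a,f))$. We observe that
\begin{equation}\label{eq:low}
Z'\ne\emptyset\quad\Longrightarrow\quad|C(a,f)|+|Z'|\le j+1 .
\end{equation}
Indeed, let $x$ be the last member of $Z'$ in the order at $w$. Then $x$ precedes $a$ at $w$ and follows it at all vertices of $f$. So $C(\{a,x\},f')$ occurs in the walk of $\{a,x\}$, and has size at most $j$. It contains the disjoint sets $C(a,f)$ and $Z'\setminus\{x\}$.

Let $\Omega$ be a hole of $K_i(a)$, where $i>j$. It is a union of open faces $f$ with $|C(a,f)|>i\ge j+1$. By~\eqref{eq:low}, the set $C(a,f)\cap Z$ is the same for all faces of $\Omega$; let $c$ be its size. Then $|C(a,f)\cap R|>i-c$ throughout $\Omega$. Now suppose that $f\subset f'$ are as above, with $f'$ in $\Omega$ and $f$ outside it. Then $|C(a,f)|\le i$, and whether or not $Z'$ is empty, \eqref{eq:low} gives
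\[
|C(a,f)\cap R|=|C(a,f)|+|Z'|-c\le i-c .
\]
The boundary of $\Omega$ is nonempty, and each of its faces is contained in such a face $f$. Hence $i-c\ge0$, and $\Omega$ is a hole of $K_{i-c}^R(a)$. Since $c$ is determined by $\Omega$, the map $(\Omega,i)\mapsto(\Omega,i-c)$ is injective.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Interchanging the two sides if necessary, assume that $\tau m\le\sigma n$. We give two constructions of $m$ points and $n$ pseudo-discs. In each, there are some \emph{basic} regions, any two of which share at most $\sigma$ points. Every basic region is used at most $\tau$ times, with slight perturbations, and each remaining region contains exactly $\sigma$ points. Such a configuration is clearly $K_{s,t}$-free.

\medskip\noindent\textbf{A lattice construction.}
The twelve differences between distinct points of $S=\{(0,0),(1,0),(0,1),(-1,-1)\}$ are all different, and the convex hull of $S$ contains no other lattice point. Take a strictly convex body $D$ that contains $S$ in its interior and contains no other lattice point. Its homothets are pseudo-discs, and two of its integer translates share at most one lattice point.

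Let $N=\lfloor\sqrt{m/\sigma}\rfloor$, so that $\tau N^2\le n$. Replace each point of $\{1,\dots,N\}^2$ by a tiny cluster of $\sigma$ points, and put the unused points far away. The basic regions are the $N^2$ translates of $D$ by these grid points, each used $\tau$ times. The remaining regions are small homothets of $D$, each containing one cluster. At least $(N-2)^2$ basic regions contain four clusters, so
\begin{equation}\label{eq:lattice}
z(m,n;s,t)\ge\sigma n+\sigma\tau(3N^2-16N+16).
\end{equation}
For $s=t$ and $m=n\to\infty$, this gives $c_t\ge4$. If $m\ge400\sigma$, then $N\ge20$, and so $3N^2-16N+16\ge2(N+1)^2$. In this case~\eqref{eq:lattice} yields
\begin{equation}\label{eq:first}
z(m,n;s,t)\ge\sigma n+2\tau m .
\end{equation}

\medskip\noindent\textbf{A construction with discs.}
Place $m\ge6\sigma$ points on the parabola $y=x^2$, with $x>0$. For $0<r_1<r_2<r_3$, the polynomial $(x+r_1+r_2+r_3)(x-r_1)(x-r_2)(x-r_3)$ has no cubic term, so it is the restriction to the parabola of the equation of a circle. The corresponding disc contains the points with $x\le r_1$ or $r_2\le x\le r_3$. Thus a disc can cut out any union of an initial segment and an interval.

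Fix an integer $1\le\delta\le\sigma$, and put $\kappa=\lfloor\sigma/\delta\rfloor+1$. Set aside the first $\rho=\sigma-(\kappa-1)\delta$ points, and group the following ones into $m'=\lfloor(m-\rho)/\delta\rfloor$ consecutive blocks of size $\delta$. For $0\le i<\kappa$ and $1\le g\le m'-\kappa$, take a basic disc which contains the first $\rho$ points and the first $i$ blocks, skips $g$ blocks, and contains the next $\kappa-i$ blocks. Each basic disc contains $\sigma+\delta$ points, and any two share at most $\sigma$. Their number is
\[
\kappa(m'-\kappa)\ge\frac\sigma\delta\cdot\frac{m-\sigma-2\delta}\delta\ge\frac{\sigma m}{2\delta^2}.
\]
Using as many copies of them as possible, we obtain $z(m,n;s,t)\ge\sigma n+\min\{\delta n,\ \sigma\tau m/(2\delta)\}$.

Put $\lambda=\sqrt{\sigma\tau m/n}$, and note that $\lambda\le\sigma$. If $\lambda\ge1$, take $\delta=\lfloor\lambda\rfloor$; the minimum is then at least $\frac12\sqrt{\sigma\tau mn}$. If $\lambda<1$, take $\delta=1$; the minimum is then $\frac12\sigma\tau m$. In both cases,
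\begin{equation}\label{eq:second}
z(m,n;s,t)\ge\sigma n+\tfrac12\Delta .
\end{equation}
The average of~\eqref{eq:first} and~\eqref{eq:second} is the lower bound of Theorem~\ref{thm:range}.

\appendix

\section{The Constant $4$ Is Not Optimal for Large $t$}\label{app}

In this appendix we prove the last assertion of Theorem~\ref{thm:const}. Let $\Pi_h=\{x\in\mathbb R^3:x_1+x_2+x_3=h\}$, with area measure $dx_1dx_2$. Indices are taken modulo $3$, and vectors are compared coordinatewise.

We take points $a\in\Pi_{-1}$ and triangles $\{x\in\Pi_{-1}:x\le b\}$, where $b\in\Pi_1$. These triangles are translates of each other, and they are pseudo-discs if no two of the vectors $b$ share a coordinate. If the incidence graph contains $K_{t,t}$, then some $z\in\mathbb R^3$ lies above $t$ of the vectors $a$ and below $t$ of the vectors $b$.

For positive, continuous, doubly periodic densities $\alpha$ on $\Pi_{-1}$ and $\beta$ on $\Pi_1$, both of mean $1$, put
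\[
F(z)=\int_{a\le z}\alpha(a)\,da,\qquad G(z)=\int_{b\ge z}\beta(b)\,db,\qquad\mu=\sup_z\min\{F(z),G(z)\},
\]
and let $d$ be the mean of $\beta F$ on $\Pi_1$.

\medskip\noindent\textbf{It suffices to achieve $d>4\mu$.}
Suppose that this holds, and fix $d'<d$ and $\mu'>\mu$ with $d'>4\mu'$. Restrict both densities to a fixed square in the $(x_1,x_2)$-plane, of sufficiently large area $L$, and sample $n$ points from each normalized restriction. As $n\to\infty$, with high probability there are at least $d'n^2/L$ incidences. Also, by the Glivenko--Cantelli theorem, with high probability every $z$ has at most $\mu'n/L$ sample points below it or at most $\mu'n/L$ above it. For large $t$ and $n=\lfloor(t-1)L/\mu'\rfloor$, we obtain a $K_{t,t}$-free graph with at least $(d'/\mu'-o(1))(t-1)n$ edges. Distant copies of it show that $c_t\ge d'/\mu'-o(1)$.

\medskip\noindent\textbf{The densities.}
On the torus $\mathbb T=\{\theta\in(\mathbb R/2\pi\mathbb Z)^3:\sum_j\theta_j=0\}$, let $w$ be the multiple of $(4+2\sum_j\cos\theta_j)^r$ with mean $1$. It is positive and concentrates at $0$ as $r$ grows. Fix $r$ so that the mean $c$ of $w\cos\theta_1$ is at least $0.9$. Each of the three marginals of $w$ equals $1+P'$, where $P$ is a trigonometric polynomial of mean zero. Fix $\eta>0$ with $3\eta<\min w$. For $\omega\in(4\pi,5\pi)$, put
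\[
\bar P(\theta)=\int_{-1/2}^{1/2}P(\theta+\omega u)\,du,\qquad\rho=\frac{\sin(\omega/2)}{\omega/2}>0,\qquad\varepsilon=3\max|\bar P|+3\eta\rho .
\]
As $\omega\to4\pi$, we have $\varepsilon\to0$. Fix $\omega$ with $\varepsilon\le0.1$ and $c\cos(\omega/2)\ge0.8$. Finally, let $M\to\infty$ with $M\equiv\pi+\omega/2\pmod{2\pi}$. All implied constants below are independent of $M$ and $z$.

Put $\psi_j(x)=Mx_j+\omega x_{j+1}-\pi/3$. Define $\theta_j(a)=\psi_j(a)+\omega/2$ on $\Pi_{-1}$, and $\theta_j(b)=\psi_j(b)-\omega/2$ on $\Pi_1$. By the choice of $M$, these are affine maps onto $\mathbb T$. Let
\[
\alpha=w(\theta)-\eta\sum_j\sin\theta_j,\qquad\beta=w(\theta)+\eta\sum_j\sin\theta_j .
\]
As functions on $\mathbb T$, they have marginals $1+P_+'$ and $1+P_-'$, respectively, where $P_\pm=P\pm\eta\cos$.

\medskip\noindent\textbf{Estimating $F$ and $G$.}
For $z\in\Pi_h$ with $|h|\le1$, we claim that
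\begin{align}
F(z)&=\frac{(1+h)^2}2+\frac1M\sum_j\int_0^{1+h}P_+\Big(\psi_j(z)+\frac\omega2-\omega u\Big)du+O(M^{-2}),\label{eq:F}\\
G(z)&=\frac{(1-h)^2}2-\frac1M\sum_j\int_0^{1-h}P_-\Big(\psi_j(z)-\frac\omega2+\omega u\Big)du+O(M^{-2}).\label{eq:G}
\end{align}
To prove~\eqref{eq:F}, expand $\alpha$ in characters $e^{\ii k\cdot\theta}$ and write $a=z-u$. The constant term gives the area $\lambda^2/2$, where $\lambda=1+h$. For the other terms, put $\xi_j=Mk_j+\omega k_{j-1}$ and use
\[
\int_{u\ge0,\ u_1+u_2+u_3=\lambda}e^{-\ii\xi\cdot u}\,du_1du_2=-\sum_j\frac{e^{-\ii\lambda\xi_j}}{\prod_{l\ne j}(\xi_j-\xi_l)} .
\]
If $k_1,k_2,k_3$ are distinct, this is $O(M^{-2})$, and the character contributes to no marginal. Any other nontrivial character of $\mathbb T$ has the form $e^{\ii\nu\theta_j}$ with $\nu\ne0$, and contributes only to the $j$-th marginal. For it, the integral is
\[
\frac{e^{-\ii\nu\omega\lambda}-1}{\nu^2\omega M}+O(M^{-2})=\frac1M\int_0^\lambda\frac{e^{-\ii\nu\omega u}}{\ii\nu}\,du+O(M^{-2}).
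\]
This proves~\eqref{eq:F}. The proof of~\eqref{eq:G} is the same, with $b=z+u$.

\medskip\noindent\textbf{An upper bound on $\mu$.}
For $|h|\le\varepsilon/M$, writing $\psi_j=\psi_j(z)$, these formulas become
\begin{align*}
F(z)&=\tfrac12+h+\tfrac1M\textstyle\sum_j\big(\bar P(\psi_j)+\eta\rho\cos\psi_j\big)+O(M^{-2}),\\
G(z)&=\tfrac12-h-\tfrac1M\textstyle\sum_j\big(\bar P(\psi_j)-\eta\rho\cos\psi_j\big)+O(M^{-2}).
\end{align*}
Thus $F\le\frac12+O(M^{-2})$ when $h=-\varepsilon/M$, and by monotonicity, also for all smaller $h$. Likewise, $G\le\frac12+O(M^{-2})$ when $h\ge\varepsilon/M$. In the remaining range, $\sum_j\psi_j=(M+\omega)h-\pi$ is within $2\varepsilon$ of $-\pi$. The cosines of three angles with sum $-\pi$ add up to at most $\frac32$. Bounding the minimum of $F$ and $G$ by their average, we conclude that
\[
4\mu\le2+\frac{\eta\rho}M(6+8\varepsilon)+O(M^{-2}).
\]

\medskip\noindent\textbf{The value of $d$.}
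Write $\tilde f(\theta)=\int_{-1}^1f(\theta+\omega u)\,du$, and let $\langle f,g\rangle$ be the mean of $fg$ on the circle. By~\eqref{eq:F} with $h=1$, we have $F(b)=2+\frac1M\sum_j\tilde P_+(\theta_j(b))+O(M^{-2})$. Hence
\[
d=2+\frac3M\langle\tilde P_+,P_-'\rangle+O(M^{-2}).
\]
The form $\langle\tilde f,g'\rangle$ is antisymmetric in $f$ and $g$, and $\widetilde{\cos}=2\rho\cos(\omega/2)\cos$. Therefore
\[
\langle\tilde P_+,P_-'\rangle=2\eta\,\langle\widetilde{\cos},P'\rangle=4\eta\rho\,c\cos(\omega/2).
\]
It follows that $d\ge2+9.6\,\eta\rho/M+O(M^{-2})$, whereas $4\mu\le2+6.8\,\eta\rho/M+O(M^{-2})$. So $d>4\mu$ for large $M$, which completes the proof of Theorem~\ref{thm:const}.\qed

\end{document}
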